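\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mh}{\mathcal H}
\newcommand{\zz}{\mathbb Z}
\newcommand{\hlo}{H_{\Lambda,0}}
\newcommand{\ol}{\Omega_\Lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\re}{Re}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of ground state stability for relatively bounded
quantum perturbations of classical lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short proof of Yarotsky's theorems on relatively
form-bounded perturbations of classical lattice models (uniform spectral gap,
thermodynamic limit, exponential clustering, analyticity). All relative bounds
below 1 are handled by one estimate, which comes from the maximum principle in
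a single complex variable. Neither resolvent expansions nor the theory of
cluster expansions is needed, and the hypotheses are somewhat weaker than the
original ones. Stability of the AKLT chain is included.

\section{Introduction and results}

A unique gapped ground state of a classical lattice model should survive weak
local quantum perturbations, uniformly in the volume. For bounded
perturbations this has been shown by expansions in imaginary time \cite{KT},
by equations for the ground state vector \cite{KiT,DK,Y1}, and by quasi-local
changes of basis \cite{BH,MZ,DS}. Yarotsky \cite{Y} treated perturbations that
are only relatively bounded as quadratic forms. His Theorem 1 concerns small
relative bounds, his Theorem 2 reaches every relative bound below 1, and his
Theorem 3 is an application to the AKLT chain. For on-site classical
Hamiltonians and small relative bounds, the gap was later recovered by
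iterative block-diagonalization \cite{DFP}.

The proof in \cite{Y} constructs a space-time polymer model and then appeals to
the theory of cluster expansions. When the relative bound is close to 1, the
weights are estimated in three separate regimes, two of which require contour
integrals of resolvent expansions. Here we prove both general theorems at once,
by means of two lemmas. From \cite{KT,Y} we keep the space-time blocks and the
use of inclusion-exclusion, and from \cite{Y} the idea of making the couplings
complex. The new step is Lemma 1. We assign an action to each term of the Dyson
series, show that the action is proportional at least to the number of blocks
visited, and turn this into a norm bound by the Phragm\'en--Lindel\"of
principle. (That principle is used in a similar way for heat kernels in
\cite{CS}.) Lemma 2 replaces the cluster expansion and combines three known
devices: Dobrushin's induction \cite{D}, the swapping of two copies
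\cite{AC,AHLW}, and the passage from absence of zeros to exponential decay and
a gap \cite{PL}, recently applied to quantum Hamiltonians in \cite{RT}.

The setting is that of \cite{Y}. To each $x\in\zz^\nu$ belongs a Hilbert space
$\mh_x$, of any dimension, with a unit vector $\Omega_x$. For finite $X$ put
$\mh_X=\otimes_{x\in X}\mh_x$ and $\Omega_{X,0}=\otimes_{x\in X}\Omega_x$. Let
$P_X$ be the projector onto $\Omega_{X,0}$, and $q_x={\bf 1}-P_{\{x\}}$.
Interactions are translation invariant, with a finite range $\Lambda_0$; after
a shift, $0\in\Lambda_0$. The classical terms are self-adjoint, possibly
unbounded operators $h_x$ on $\mh_{\Lambda_0+x}$ with
\begin{equation}\label{h}
h_x\Omega_{\Lambda_0+x,0}=0,\qquad h_x\ge{\bf 1}-P_{\Lambda_0+x}.
\end{equation}
They are functions of a product of on-site partitions of unity containing the
projectors $P_{\{y\}}$, so they commute with each other and with all $q_y$.

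The perturbation consists of symmetric forms $\phi_x$ on $\dom(h_x^{1/2})$.
All local forms below are assumed to have a finite norm
$$\|\phi_x\|_*=\|(h_x+{\bf 1})^{-1/2}\phi_x(h_x+{\bf 1})^{-1/2}\|.$$
For a cube $\Lambda$ with periodic boundary conditions we set
$$\hlo=\sum_{x\in\Lambda}h_x,\qquad H_\Lambda=\hlo+\sum_{x\in\Lambda}\phi_x.$$
Under the hypotheses below the perturbation has relative form bound less than
1, so $H_\Lambda$ is self-adjoint and bounded below.

\begin{theor}
There is $\delta=\delta(\nu,\Lambda_0)\in(0,1)$ with the following property.
Let $0\le\alpha<1$, and let $\phi_x=\rho_x+\psi_x$ with symmetric forms
satisfying, for all $\Lambda$,
\begin{equation}\label{rho}
\rho_x(\,\cdot\,,\Omega_{\Lambda_0+x,0})=0,\qquad
\Bigl|\sum_{x\in\Lambda}\rho_x(v,v)\Bigr|\le\alpha\|\hlo^{1/2}v\|^2,
\end{equation}
\begin{equation}\label{psi}
\|\psi_x\|_*\le\delta(1-\alpha)^{\nu+1}.
\end{equation}
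Then:

1) The bottom $E_\Lambda$ of the spectrum of $H_\Lambda$ is a simple
eigenvalue, with a unit eigenvector $\ol$. The rest of the spectrum lies in
$[E_\Lambda+\gamma,\infty)$, where $\gamma>0$ does not depend on $\Lambda$.

2) The limit $\omega(A)=\lim_{\Lambda\nearrow\zz^\nu}\langle A\ol,\ol\rangle$
exists for every bounded local $A$.

3) There are $c>0$ and $\theta<1$ such that, for bounded $A_i$ on
$\mh_{\Lambda_i}$,
$$|\omega(A_1A_2)-\omega(A_1)\omega(A_2)|\le
c^{|\Lambda_1|+|\Lambda_2|}\,\theta^{\dist(\Lambda_1,\Lambda_2)}
\|A_1\|\|A_2\|.$$

4) If $\phi_x=\phi_x(s)$ satisfies the hypotheses for $s$ in an open set of
parameters and is analytic in $s$ in the norm $\|\cdot\|_*$, then $\omega(A)$
is analytic in $s$ for every bounded local $A$.
\end{theor}

{\bf Remark.} For unbounded perturbations, \cite{Y} states 4) in terms of the
resolvents $(h_x+\phi_x(s)-z)^{-1}$. As in the proof given there, we understand
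the form bound on $\phi_x(s)$ to persist for complex $s$. This case is covered
by 4). Indeed, let $-z$ be large and $G=(h_x-z)^{-1/2}$. The operator
$$G^{-1}(h_x+\phi_x(s)-z)^{-1}G^{-1}=({\bf 1}+G\phi_x(s)G)^{-1}$$
and its inverse are uniformly bounded, and its matrix elements on a dense set
are analytic. Hence it is norm analytic, and so is $G\phi_x(s)G$.

The two general results of \cite{Y} follow, in a stronger form.

\begin{theor}
Let $0<\alpha<1$. Conclusions 1)--4) hold in each of the following cases.

a) $|\phi_x(v,v)|\le\alpha\|h_x^{1/2}v\|^2+\beta\|v\|^2$ with
$\beta=4^{-\nu-2}\delta^2(1-\alpha)^{2\nu+2}$.

b) $\phi_x=\phi_x^{(r)}+\phi_x^{(b)}$ with symmetric terms,
$|\phi_x^{(r)}(v,v)|\le\alpha\|h_x^{1/2}v\|^2$ and
$\|\phi_x^{(b)}\|\le\delta(1-\alpha)^{\nu+1}$.
\end{theor}

Theorem 1 of \cite{Y} is case a) for one small value of $\alpha$. Theorem 2 of
\cite{Y} is case b) with the exponent $\varkappa(\nu+1)$, $\varkappa>1$, in
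place of $\nu+1$.

Finally, consider the AKLT chain \cite{AKLT}. It has spin 1 at each site and
the Hamiltonian $H=\sum_kP^{(2)}_{k,k+1}$, where $P^{(2)}_{k,k+1}$ projects
onto total spin 2.

\begin{theor}[\cite{Y}]
Let $\sum_k\phi_k$ be a translation invariant interaction of finite range on
the spin-1 chain. There is $\beta>0$, depending only on the range, such that
1)--4) hold for $H+\sum_k\phi_k$ whenever $\|\phi_k\|\le\beta$.
\end{theor}

The reduction of Theorem 3 to the general result is Yarotsky's. We include a
condensed version of it for completeness.

\section{Proof of Theorem 1}

Distances are taken in the sup metric of the torus $\Lambda$. We abbreviate
$\Omega=\Omega_{\Lambda,0}$ and $r=\max(1,\diam\Lambda_0)$, and fix
$$\Delta=3\cdot7^\nu,\qquad \epsilon=\frac1{3\Delta^22^{\Delta+1}},\qquad
\kappa=\frac1{2r7^\nu},\qquad C=\frac1\kappa\ln\frac{2e}\epsilon .$$
The quantities that depend on $\alpha$ are
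$$\eta=(1-\alpha)/4,\qquad l=\lceil C/\eta\rceil,\qquad
\beta_0=e^{-C-1}l^{-\nu-1}.$$
Thus $C\le l\eta\le C+1$, $l\ge2r$ and $1/l\le\eta$. With
$\delta=\frac12e^{-C-1}(4C+4)^{-\nu-1}$, condition (\ref{psi}) gives
$\|\psi_x\|_*\le\beta_0/2$. For the sake of 4), in Lemmas 1 and 2 we assume
only that $\|\psi_x\|_*\le\beta_0$, and $\psi_x$ need not be symmetric.

A \emph{block} is a nonempty intersection of $\Lambda$ with a cube
$lj+\{0,\dots,l-1\}^\nu$, $j\in\zz^\nu$. Two blocks are \emph{neighbors} if
their distance is at most $l$. In each direction only the first and the last
block can be short, so a block has at most $7^\nu$ neighbors, itself included.
We identify a set $D$ of blocks with its union, but $|D|$ counts blocks.

Let $H_D$ be the m-sectorial operator on $\mh_D$ obtained by restricting the
form
$$\hlo+\sum_{x\in\Lambda}\rho_x+\sum_{x\in D}\psi_x$$
to $\mh_D\otimes\Omega_{\Lambda\setminus D,0}$. Put
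$$U_D=e^{-lH_D}\otimes P_{\Lambda\setminus D},\qquad
T_I=\sum_{D\subset I}(-1)^{|I|-|D|}U_D .$$
Then $U_D=\sum_{I\subset D}T_I$, $U_\Lambda=e^{-lH_\Lambda}$ and
$T_\varnothing=P_\Lambda$.

Suppose that no block of $D$ is a neighbor of a block of $D'$. Then no set
$\Lambda_0+x$ meets both, and the terms $h_x,\rho_x$ that meet neither vanish
after restriction. Hence
$H_{D\cup D'}=H_D\otimes{\bf 1}+{\bf 1}\otimes H_{D'}$ as forms, and
$e^{-lH_{D\cup D'}}=e^{-lH_D}\otimes e^{-lH_{D'}}$. It follows that
\begin{equation}\label{fact}
T_I=T'_I\otimes P_{\Lambda\setminus I},\qquad
T'_{I\cup J}=T'_I\otimes T'_J,
\end{equation}
where $T_I'$ acts on $\mh_I$, and the second identity holds whenever no block
of $I$ is a neighbor of a block of $J$.

\begin{lemma}
$\|T_I\|\le\epsilon^{|I|}$.
\end{lemma}

\begin{proof}
For $X\subset\Lambda$ let $Q_X=P_{\Lambda\setminus X}\prod_{x\in X}q_x$ be the
projector onto states whose set of excited sites is $X$. We use only two
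properties of the perturbation.
\begin{itemize}
\item[(i)] In absolute value, $\sum_{x\in\Lambda}\rho_x$ is form bounded by
$\alpha\hlo$, and $\sum_{x\in D}\psi_x$ by $\beta_0(\hlo+l^\nu|D|)$.
\item[(ii)] $Q_Y\psi_xQ_X$ and $Q_Y\rho_xQ_X$ vanish unless $X$ and $Y$ agree
outside $\Lambda_0+x$. By (\ref{rho}), $Q_Y\rho_xQ_X$ also vanishes unless both
$X$ and $Y$ meet $\Lambda_0+x$.
\end{itemize}
Both survive if $\rho_x,\psi_x$ are replaced by $\Pi\rho_x\Pi,\Pi\psi_x\Pi$,
where $\Pi$ is the spectral projector of $\hlo$ for $[0,M]$. On
$\mh_D\otimes\Omega_{\Lambda\setminus D,0}$ write
$G=(\hlo+|\Lambda|)^{-1/2}$ and $B=G(H_D-\hlo)G$, so that
$\|B\|\le\alpha+\beta_0<1$. The truncated resolvent
$G({\bf 1}+\Pi B\Pi)^{-1}G$ tends strongly to $(H_D+|\Lambda|)^{-1}$ as
$M\to\infty$. By the Trotter--Kato theorem \cite[Ch.~IX]{K} the semigroups
converge strongly too. So we may assume that $\rho_x,\psi_x$ are bounded.

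Let $\mathcal N=\sum_xq_x$; by (\ref{h}), $0\le\mathcal N\le\hlo$. For
$\zeta\in\mathbb C$ define $H_D(\zeta)$, $U_D(\zeta)$, $T_I(\zeta)$ as above,
but starting from
$$\hlo+\zeta\mathcal N+e^{-\zeta}\sum_{x\in\Lambda}\rho_x
+e^{-l\zeta}\sum_{x\in D}\psi_x .$$
The function $T_I(\zeta)$ is entire. We have
$\alpha e^\eta\le(1-4\eta)(1+2\eta)\le1-2\eta$ and
$\beta_0e^{l\eta}\le l^{-\nu-1}\le\eta$. So for $\re\zeta\ge-\eta$, (i) gives
$$\re H_D(\zeta)\ge(1-\eta-\alpha e^\eta-\beta_0e^{l\eta})\hlo
-\beta_0e^{l\eta}l^\nu|D|\ge-|D|/l .$$
Therefore $\|U_D(\zeta)\|\le e^{|D|}$, and
\begin{equation}\label{apriori}
\|T_I(\zeta)\|\le(2e)^{|I|}\qquad(\re\zeta\ge-\eta).
\end{equation}

Next expand $U_D(\zeta)$ in the Dyson series around $\hlo+\zeta\mathcal N$, and
insert the projectors $Q_X$. A term is labeled by a \emph{history}: times
$0=t_0<t_1<\dots<t_{m+1}=l$, sets $X(t)=X_j$ for $t_j\le t<t_{j+1}$, and jumps
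$\xi_1,\dots,\xi_m$, each of which is some $\rho_x$ or $\psi_x$. The term
equals
$$(-1)^me^{-\zeta a}\,W_m\xi_mW_{m-1}\cdots\xi_1W_0,\qquad
W_j=e^{-(t_{j+1}-t_j)\hlo}Q_{X_j},$$
where the \emph{action} is
$$a=\int_0^l|X(t)|\,dt+\#\{\rho\text{-jumps}\}+l\,\#\{\psi\text{-jumps}\}.$$
Say that a history \emph{visits} a block $b$ if some $X_j$ meets $b$, or if it
has a jump $\psi_x$ with $x\in b$. The histories in $U_D(\zeta)$ are those that
visit only blocks of $D$. By inclusion-exclusion, the histories in $T_I(\zeta)$
are those that visit exactly the blocks of $I$. We claim that each nonzero term
of $T_I(\zeta)$ has
\begin{equation}\label{action}
a\ge\kappa l|I| .
\end{equation}

For $b\in I$ let $b^+=\{x:\dist(x,b)\le l\}$. A site lies in at most $7^\nu$
such sets, so it suffices to show that the excited sites and jumps at
$x\in b^+$ contribute at least $l/(2r)$ to $a$. This is clear if there is a
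jump $\psi_x$ with $x\in b^+$. If there is none, then
$$d(t)=\min\{\dist(X(t),b),\,l-r\}$$
vanishes at some time (here $\dist(\varnothing,b)=\infty$). By (ii), a jump at
$x\notin b^+$ does not change $d$, and a $\rho$-jump changes it by at most $r$.
If $d$ takes the value $l-r$, there are thus at least $(l-r)/r\ge l/(2r)$ jumps
in $b^+$. Otherwise $X(t)$ meets $b^+$ for all $t$, which contributes at least
$l$. This proves (\ref{action}).

Now let $f(\zeta)=e^{\kappa l|I|\zeta}\,T_I(\zeta)$. At $\zeta=0$ the norms of
the Dyson terms have a finite sum (integrated over the times), so by
(\ref{action}) $f$ is bounded for $\re\zeta\ge0$. The size of this bound, which
depends on $\Lambda$ and $M$, is irrelevant. By (\ref{apriori}), $f$ is bounded
for $-\eta\le\re\zeta\le0$ as well. A bounded analytic function in a closed
half-plane is bounded by its supremum on the boundary line
(Phragm\'en--Lindel\"of). Applying this to the matrix elements of $f$, we get
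$$\|T_I\|=\|f(0)\|\le\sup_{\re\zeta=-\eta}\|f(\zeta)\|
\le\bigl(2e\cdot e^{-\kappa l\eta}\bigr)^{|I|}\le\epsilon^{|I|}.\qedhere$$
\end{proof}

We pass to space-time. Consider the graph whose vertices are pairs $(b,k)$ of a
block and an integer time. Two vertices are adjacent if their blocks are
neighbors and their times differ by at most 1. For a finite set $S$ of
vertices, let $S_k$ be its set of blocks at time $k$, and let $\overline S$ be
$S$ together with all adjacent vertices; then $|\overline S|\le\Delta|S|$. Call
$S,S'$ \emph{separated} if $\overline S\cap S'=\varnothing$.

An \emph{insertion} $A$ supported in a finite set $\sigma$ of vertices is a
sequence of bounded operators $A_k$ on $\mh_{\sigma_k}$, with $A_k={\bf 1}$ if
$\sigma_k=\varnothing$. Put $\|A\|=\prod_k\|A_k\|$. For finite sets $S,V$
define
$$w_A(S)=\Bigl\langle\prod_k(A_kT_{S_k})\,\Omega,\Omega\Bigr\rangle,\qquad
Z_A(V)=\sum_{S\subset V}z^{|S|}w_A(S).$$
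Later times stand to the left, and almost all factors equal $P_\Lambda$. We omit
the index $A$ if nothing is inserted. At $z=1$,
$$Z_A(V)=\Bigl\langle\prod_k(A_kU_{V_k})\,\Omega,\Omega\Bigr\rangle .$$
Lemma 1 gives $|w_A(S)|\le\|A\|\epsilon^{|S|}$. Moreover, if $A'$ is supported
in $\sigma'$, and $S\cup\sigma$ is separated from $S'\cup\sigma'$, then
\begin{equation}\label{mult}
w_{AA'}(S\cup S')=w_A(S)\,w_{A'}(S').
\end{equation}
Indeed, by (\ref{fact}) the $k$th factor is the tensor product of an operator
on $S_k\cup\sigma_k$, an operator on $S'_k\cup\sigma'_k$, and the vacuum
projector on the remaining sites. The blocks of $S\cup\sigma$ at times $k-1,k$
are disjoint from those of $S'\cup\sigma'$ at these times. By induction, the
vector obtained after the $k$th factor is
$u_k\otimes u_k'\otimes(\text{vacuum})$, where $u_k$ and $u'_k$ are produced by
$(S,A)$ and $(S',A')$ alone.

\begin{lemma}
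For $|z|\le2$ we have $Z(V)\ne0$, and $\langle A\rangle_V=Z_A(V)/Z(V)$
satisfies
\begin{equation}\label{bound}
|\langle A\rangle_V|\le3^{\Delta|\sigma|}\|A\| .
\end{equation}
If $V$ and $V'$ agree within graph distance $n$ of $\sigma$, then at $z=1$
\begin{equation}\label{local}
|\langle A\rangle_V-\langle A\rangle_{V'}|\le2^{-n}\,3^{\Delta|\sigma|}\|A\| .
\end{equation}
\end{lemma}

\begin{proof}
A connected set of $j$ vertices containing a vertex $p$ is the range of a walk
of $2j-2$ steps from $p$, so there are at most $\Delta^{2j}$ such sets. With
$\lambda=2^{\Delta+1}\epsilon=1/(3\Delta^2)$ we obtain
\begin{equation}\label{entropy}
\sum_{S\ni p,\ S\text{ connected}}\lambda^{|S|}\le\sum_{j\ge1}3^{-j}=\frac12 .
\end{equation}
We show by induction on $|V|$ that $|Z(V\setminus p)|\le2|Z(V)|$ for $p\in V$.
Since $Z(\varnothing)=1$, this implies $Z(V)\ne0$. Singling out the component
of $p$ and using (\ref{mult}), we find
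$$Z(V)-Z(V\setminus p)=\sum_{p\in S\subset V,\ S\text{ connected}}
z^{|S|}w(S)\,Z(V\setminus\overline S).$$
By the inductive hypothesis
$|Z(V\setminus\overline S)|\le2^{\Delta|S|}|Z(V\setminus p)|$. By
(\ref{entropy}) the sum is then at most $\frac12|Z(V\setminus p)|$ in modulus,
which completes the induction.

In the same way,
$$Z_A(V)=\sum_Sz^{|S|}w_A(S)\,Z(V\setminus\overline{S\cup\sigma}),$$
where $S$ runs over the subsets of $V$ all of whose components meet
$\overline\sigma$. Distinct components contain distinct points of
$\overline\sigma$, so
$$|\langle A\rangle_V|\le2^{\Delta|\sigma|}\|A\|\sum_S\lambda^{|S|}
\le2^{\Delta|\sigma|}\|A\|\,(3/2)^{|\overline\sigma|}.$$
This is (\ref{bound}).

For (\ref{local}), consider the numerator of
$\langle A\rangle_V-\langle A\rangle_{V'}$,
$$\sum_{S\subset V,\ S'\subset V'}z^{|S|+|S'|}
\bigl(w_A(S)w(S')-w(S)w_A(S')\bigr).$$
Given a pair with $|S|+|S'|\le n$, let $K$ be the union of the components of
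$S\cup S'\cup\sigma$ that meet $\sigma$. It lies within distance $n$ of
$\sigma$, where $V$ and $V'$ agree. Exchanging $S\cap K$ and $S'\cap K$
therefore defines an involution $(S,S')\mapsto(\tilde S,\tilde S')$ of such
pairs, preserving $|S|+|S'|$. By (\ref{mult}),
$w_A(S)w(S')=w(\tilde S)w_A(\tilde S')$, so all terms of degree at most $n$
cancel. Thus $\langle A\rangle_V-\langle A\rangle_{V'}$ has a zero of order at
least $n+1$ at $z=0$, and is bounded by $2\cdot3^{\Delta|\sigma|}\|A\|$ for
$|z|\le2$. The Schwarz lemma gives (\ref{local}).
\end{proof}

From now on $z=1$. Let the supports $\sigma,\sigma'$ of $A,A'$ be at graph
distance at least $2n+2$, and let $V_1,V_2$ be the parts of $V$ within distance
$n$ of $\sigma,\sigma'$, respectively. By (\ref{mult}),
$\langle AA'\rangle_{V_1\cup V_2}=\langle A\rangle_{V_1}\langle
A'\rangle_{V_2}$. Applying Lemma 2 to each of these three averages, we get
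\begin{equation}\label{cluster}
|\langle AA'\rangle_V-\langle A\rangle_V\langle A'\rangle_V|
\le3\cdot2^{-n}\,3^{\Delta(|\sigma|+|\sigma'|)}\|A\|\|A'\| .
\end{equation}
We can now derive the four conclusions. Write $T=e^{-lH_\Lambda}$.

1) Let $N=2n+2$, and let $V$ consist of all blocks at times $1,\dots,N$. For a
unit vector $v$, let $A$ insert the operator $u\mapsto\langle u,\Omega\rangle v$
at time 0, and let $A'$ insert its adjoint at time $N$. Then
$$Z(V)=\langle T^N\Omega,\Omega\rangle,\quad
Z_A(V)=\langle T^Nv,\Omega\rangle,\quad
Z_{AA'}(V)=\langle T^Nv,v\rangle .$$
If $v\perp T^N\Omega$, then (\ref{cluster}) yields
$$\langle T^Nv,v\rangle\le c_\Lambda2^{-N/2}Z(V)
\le c_\Lambda2^{-N/2}e^{-lNE_\Lambda},$$
with $c_\Lambda$ independent of $N$ and $v$. Hence the second min-max value
$E'_\Lambda$ of $H_\Lambda$ satisfies
$e^{-lNE'_\Lambda}\le c_\Lambda2^{-N/2}e^{-lNE_\Lambda}$. Letting $N\to\infty$,
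we obtain
$$E'_\Lambda-E_\Lambda\ge\gamma=\frac{\ln2}{2l},$$
which proves 1). Taking $v=\ol$ and using (\ref{bound}) for $AA'$, we also get
$e^{-lNE_\Lambda}\le c_\Lambda\langle T^N\Omega,\Omega\rangle$ for all even
$N$. In view of the gap, this forces $\langle\ol,\Omega\rangle\ne0$.

2) Insert a local operator $A$ at time 0, with $\sigma$ formed by the blocks
that meet its support. If $V$ consists of all blocks at times $-N+1,\dots,N$,
then
\begin{equation}\label{limit}
\langle A\rangle_V=\frac{\langle AT^N\Omega,T^N\Omega\rangle}{\|T^N\Omega\|^2}
\xrightarrow{N\to\infty}\langle A\ol,\ol\rangle .
\end{equation}
Let $\omega_n(A)$ be the value of $\langle A\rangle_V$ when $V$ is the set of
vertices within distance $n$ of $\sigma$. It does not depend on $\Lambda$ once
$\Lambda$ is large. By (\ref{local}), $\omega_n(A)$ is within
$2^{-n}3^{\Delta|\sigma|}\|A\|$ of every $\omega_{n'}(A)$ with $n'\ge n$, and
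also of $\langle A\ol,\ol\rangle$ for all large $\Lambda$. So $\omega(A)$
exists and equals $\lim_n\omega_n(A)$.

3) Insert $A_1$ and $A_2$ at time 0. Then $|\sigma_i|\le|\Lambda_i|$, and for
large $\Lambda$ the graph distance between the supports is at least
$\dist(\Lambda_1,\Lambda_2)/l-1$. By (\ref{cluster}) and (\ref{limit}), 3)
holds with $\theta=2^{-1/(2l)}$. Graph distances below 2 are covered by
increasing $c$.

4) Fix $s_0$ and decompose $\phi_x(s)=\rho_x(s_0)+\tilde\psi_x(s)$, where
$$\tilde\psi_x(s)=\psi_x(s_0)+\phi_x(s)-\phi_x(s_0).$$
In a complex neighborhood of $s_0$ we have $\|\tilde\psi_x(s)\|_*\le\beta_0$,
so both lemmas apply there. The forms $H_D(s)$ are sectorial and analytic on a
fixed domain, so $e^{-lH_D(s)}$ is analytic \cite[Ch.~VII, IX]{K}. Hence
$\omega_n(A)$ is a ratio of analytic functions with a nonvanishing denominator.
By (\ref{local}) these ratios converge uniformly in the neighborhood, and for
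real $s$ the limit is $\omega(A)$. This completes the proof of Theorem 1.

{\bf Remark.} Translation invariance played no role in the lemmas or in 1). For
2)--4) it is enough that the spaces and terms in each bounded region be
independent of $\Lambda$ for large $\Lambda$, and that the continuity in $s$ be
uniform in $x$ and $\Lambda$.

\section{Proof of Theorem 2}

Recall that if a symmetric form obeys $|\phi(v,v)|\le\|Bv\|^2$, then
$|\phi(u,v)|\le\|Bu\|\|Bv\|$.

In case b) take $\rho_x=\phi_x^{(r)}$ and $\psi_x=\phi_x^{(b)}$. The inequality
just recalled gives the first condition in (\ref{rho}), summation over $x$
gives the second, and $\|\psi_x\|_*\le\|\psi_x\|$ gives (\ref{psi}).

In case a) write $P=P_{\Lambda_0+x}$, $P^\perp={\bf 1}-P$, and take
$$\rho_x=P^\perp\phi_xP^\perp,\qquad\psi_x=\phi_xP+P\phi_xP^\perp .$$
By (\ref{h}), $|\rho_x(v,v)|\le(\alpha+\beta)\|h_x^{1/2}v\|^2$, and
$\alpha+\beta\le(1+\alpha)/2$. For $B=(\alpha h_x+\beta)^{1/2}$ we have
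$B^2\le h_x+{\bf 1}$ and $BP=\sqrt\beta\,P$. Hence
$$\|\psi_x\|_*\le2\sqrt\beta=\delta\bigl((1-\alpha)/2\bigr)^{\nu+1},$$
and Theorem 1 applies with $(1+\alpha)/2$ in place of $\alpha$.

\section{Proof of Theorem 3}

For an interval $J$ let $H^f_J$ be the AKLT Hamiltonian with free ends, and
$G_J$ the projector onto its kernel. We use the following facts about the
unperturbed model \cite{AKLT,FNW}.
\begin{itemize}
\item[(A)] The kernel of $H^f_J$ has a basis $\Omega_{J;ab}$, $a,b\in\{1,2\}$,
with Gram matrix ${\bf 1}+O(3^{-|J|})$. For adjacent $J,J'$, the kernel of
$H^f_{J\cup J'}$ is spanned by the vectors
$\Omega_{J;a1}\otimes\Omega_{J';2b}-\Omega_{J;a2}\otimes\Omega_{J';1b}$.
\item[(B)] $H^f_J\ge g({\bf 1}-G_J)$, with $g\in(0,1]$ independent of $J$.
\item[(C)] A periodic chain of length at least 3 has a simple ground state.
\end{itemize}

Let $m$ be a large integer exceeding the range of the perturbation. Cut the
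chain at the multiples of $m$, merging short end pieces with their neighbors,
to obtain intervals $J_k$ with $m\le|J_k|<2m$. Finitely many chain lengths give
fewer than three intervals; for these, (C) and ordinary perturbation theory
suffice.

Orthonormalize the vectors $\Omega_{J_k;ab}$, moving them by $O(3^{-m})$.
Identify $\mh_{J_k}$ unitarily with a product $\mathcal L_k\otimes\mathcal R_k$
of spaces of dimensions 3 and $3^{|J_k|-1}$, so that these vectors become
$e_a\otimes e_b$, where $e_1,e_2$ are orthonormal. Use the same identification
for intervals of equal length. The new site $k$ carries the space
$\mathcal R_k\otimes\mathcal L_{k+1}$ and the vector
$$\Omega_k=(e_1\otimes e_2-e_2\otimes e_1)/\sqrt2 ,$$
and $q_k$ is the corresponding excitation projector. In
$\mh_{J_k\cup J_{k+1}}$ let $F_k$ project onto the orthogonal complement of the
four vectors $e_a\otimes\Omega_k\otimes e_b$, and put
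$G_k=G_{J_k\cup J_{k+1}}$. By construction and by (A),
$$q_k\le F_k\le q_{k-1}+q_k+q_{k+1},\qquad
\|F_k-({\bf 1}-G_k)\|=O(3^{-m}).$$

The periodic AKLT Hamiltonian is the sum of the operators
$$\overline H_k=H^f_{J_k\cup J_{k+1}}-\tfrac12H^f_{J_k}-\tfrac12H^f_{J_{k+1}},$$
and (B) gives
$\frac g2({\bf 1}-G_k)\le\overline H_k\le2m({\bf 1}-G_k)$. So for large $m$ the
operator $K_k=F_k\overline H_kF_k$ satisfies
$$\tfrac g4F_k\le K_k\le2mF_k,\qquad\|\overline H_k-K_k\|=O(m3^{-m}).$$
Take $\Lambda_0=\{-1,0,1\}$ and
$$h_k=2m(q_{k-1}+q_k+q_{k+1}),\qquad\rho_k=K_k-h_k .$$
Then $\rho_k$ annihilates the vacuum of its three sites, $\hlo=6m\sum_kq_k$,
and
$$0\ge\sum_k\rho_k\ge-\Bigl(1-\frac g{24m}\Bigr)\hlo .$$
Thus (\ref{rho}) holds with $1-\alpha=g/(24m)$. Let $\psi_k$ be
$\overline H_k-K_k$ plus the terms of the perturbation whose support starts in
$J_k$. Then $\|\psi_k\|\le O(m3^{-m})+2m\beta$. This is at most
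$\delta(g/(24m))^2$ if we choose first $m$ large and then $\beta$ small, so
(\ref{psi}) holds.

Theorem 1 now applies, the remark at the end of Section 2 allowing for the
longer end intervals. A local observable on $j$ original sites is local on at
most $2j$ new sites, and distances are divided by $m$ up to an additive
constant. Hence 1)--4) carry over to the original chain.

\end{document}
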